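\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\Dm}{\mathcal{D}}
\newcommand{\Em}{\mathcal{E}}
\newcommand{\Fm}{\mathcal{F}}
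\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nm}{\mathcal{N}}
\newcommand{\Rm}{\mathcal{R}}

\begin{document}

\title{The number of smooth spherical Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there are $\exp(\Theta(d^3))$ smooth spherical Fano
varieties of dimension $d$ up to isomorphism, and that the same holds
for locally factorial ones. For these varieties, this gives the order
of growth in the finiteness theorem of Alexeev and Brion. We also show
that the smooth ones lie in at most $\exp(O(d^{7/4}\log d))$
deformation families, so that almost none of them is locally rigid.
The upper bounds rest on the existence of sparse linear relations
among the points which define a $G/H$-reflexive polytope.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A normal irreducible complex variety is called spherical if a
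connected reductive group $G$ acts on it in such a way that a Borel
subgroup $B \subseteq G$ has an open orbit. Gorenstein Fano varieties
of this kind are classified by polytopes. This was shown by Batyrev
for toric varieties (see \cite{Bat}), by Pasquier for horospherical
varieties (see \cite{Pas}), and by Gagliardi and Hofscheier in general
(see \cite{GH15}). By a theorem of Alexeev and Brion, only finitely
many varieties occur in each dimension (see \cite{AB}). In this paper,
we determine how fast the number of smooth ones grows.

Lists are available in small dimension, for instance for smooth toric
Fano varieties (see \cite{Obro}) and for locally factorial spherical
Fano varieties of dimension at most $4$ and rank at most $2$ (see
\cite{DM}). For the question of asymptotic bounds in the toric case,
we refer to \cite[Problem~2.2]{Mor}. We are not aware of any earlier
asymptotic estimate for spherical varieties.

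We denote by $N(d)$ (resp.~by $N_{\mathrm{lf}}(d)$) the number of
smooth (resp.~locally factorial) Fano varieties of dimension $d$ which
are spherical for some group. They are counted up to isomorphism of
abstract varieties. We assume $d \ge 2$ throughout.

\begin{theorem}
  \label{th:count}
  There is an absolute constant $C$ such that
  \begin{align*}
    \tfrac{1}{729}d^3 - Cd^2 \le \log_2 N(d) \le
    \log_2 N_{\mathrm{lf}}(d) \le Cd^3\text{.}
  \end{align*}
  The lower bound is already reached by embeddings of one spherical
  homogeneous space which all lie in one deformation family.
\end{theorem}

Here, a \emph{deformation family} is a class for the equivalence
relation generated by being fibers of a smooth projective family of
Fano varieties over a connected base. There are far fewer families
than varieties.

\begin{theorem}
  \label{th:families}
  At most $\exp(O(d^{7/4}\log d))$ deformation families of smooth Fano
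  varieties of dimension $d$ contain a spherical variety. The same
  bound holds for the number of smooth spherical Fano varieties of
  dimension $d$ which are horospherical or locally rigid.
\end{theorem}

Smooth toroidal Fano varieties are locally rigid by a theorem of Bien
and Brion (see \cite[Proposition~4.2]{BB}), while Pasquier and Perrin
found a smooth horospherical Fano variety which is not (see
\cite{PP}). Comparing the two theorems, we see that the second
behavior is the typical one.

\begin{cor}
  Among the smooth spherical Fano varieties $X$ of dimension $d$, the
  proportion of those with $H^1(X, T_X) = 0$ is at most
  $2^{-d^3/729 + O(d^2)}$.
\end{cor}

We now state the combinatorial result behind the upper bounds. Let $X$
be a spherical variety and $\Delta$ its set of $B$-invariant prime
divisors. We write $\Mm$ for the lattice of weights of
$B$-semi-invariant rational functions and $\Nm \coloneqq \Hom(\Mm,
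\Z)$. The order of vanishing along $D \in \Delta$ defines an element
$\rho(D) \in \Nm$. In the toric case, these elements are the primitive
generators of the rays of the fan.

\begin{definition}
  The \emph{lattice of relations} of $X$ is
  \begin{align*}
    \Lambda_X \coloneqq \Big\{ \beta \in \Z^\Delta :
    \sum_{D \in \Delta} \beta_D\, \rho(D) = 0 \Big\}\text{.}
  \end{align*}
\end{definition}

If $X$ is complete and locally factorial, the rank of $\Lambda_X$ is
the Picard number $\rho_X$.

\begin{theorem}
  \label{th:sparse}
  Let $X$ be a locally factorial spherical Fano variety of dimension
  $d$. For every integer $t \ge 1$ the lattice $\Lambda_X$ contains at
  least $\rho_X - 8d/t$ linearly independent vectors whose
  $\ell^1$-norms add up to $O(t^3d)$.
\end{theorem}

These relations are read off at a vertex of the anticanonical polytope
where a suitable convex function is maximal. The choice of this vertex
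is a nonlinear variant of \O{}bro's special facets (see \cite{Obro})
and of the averaging argument of Casagrande (see \cite{Cas}), which
was adapted to spherical varieties in \cite{GH15}. In order to control
the spherical roots, we use the inequality of Gagliardi, Hofscheier,
and Pearson from \cite{GHP}.

The exponent $3$ can be explained by Brion's description of the Cox
ring (see \cite{Bri07}). Once the spherical system and $\Lambda_X$ are
fixed, the variety depends only on one monomial of prescribed degree
for each spherical root, and changing the monomials is a deformation.
There are at most $d$ spherical roots and at most $\exp(O(d^2))$
choices for each monomial. We show that both orders of magnitude can
occur together on smooth Fano varieties. The construction combines two
known examples, namely towers of projective bundles of very large
degree (see \cite{Deb}) and the degeneration of a flag variety of
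$\C^4$ given by the null-correlation bundle (see \cite{WW, Li}).

We do not know whether $d^{-3}\log N(d)$ converges, and we do not
claim that the exponent $7/4$ in Theorem~\ref{th:families} is optimal.

\subsection*{List of general notation}
\begin{description}[leftmargin=6em,style=nextline,font=\normalfont]
\item[$x_+$] positive part $\max\{x, 0\}$ of a number $x$,
\item[$\|\beta\|$] sum of the absolute values of the entries of a
  vector $\beta$,
\item[$\Pb(\Em)$] projective bundle $\Proj \Sym \Em$ of a vector
  bundle $\Em$,
\item[$O(\cdot)$] estimate with an absolute implied constant.
\end{description}

\section{Notation and generalities}
\label{sec:notation}

Until the end of Section~\ref{sec:upper}, let $X$ be a locally
factorial spherical Fano $G$-variety of dimension $d$ with open orbit
$G/H$, and let $r$ be the rank of $\Mm$. We may assume that $G$ is the
product of a simply-connected semisimple group and a torus and that it
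acts with finite kernel. Our general references are \cite{Tim} and
\cite[Section~2]{GH17}.

We write $\Delta = \Dm \sqcup \Gamma$ where $\Dm$ is the set of colors
and $\Gamma$ is the set of $G$-invariant prime divisors. Let $R$ be
the root system of $G$ and $S$ the set of simple roots. For $\alpha
\in S$ we denote by $\Dm(\alpha)$ the set of colors moved by the
corresponding minimal parabolic subgroup. These sets cover $\Dm$, and
we set $S^p \coloneqq \{\alpha \in S : \Dm(\alpha) = \emptyset\}$.

Let $Y$ be the wonderful embedding of $G/\overline{H}$ where
$\overline{H}$ is the spherical closure of $H$. Its colors are
identified with $\Dm$. We denote by $\Sigma \subseteq \Mm$ the set of
spherical roots of $Y$. They are positive multiples of the spherical
roots used in \cite{GH15}, so that $\cone(\Sigma)$ is the negative of
the dual of the valuation cone. In particular, we have $\langle
\rho(D), \sigma \rangle \le 0$ for $D \in \Gamma$ and $\sigma \in
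\Sigma$.

\begin{prop}[{\cite{Luna}, see also \cite[Section~2]{GH17} and
    \cite[2.1]{Bri07}}]
  \label{prop:axioms}
  The following statements hold.
  \begin{enumerate}
  \item The set $\Sigma$ is linearly independent, and distinct
    elements have nonpositive scalar product. Each element is a
    positive root or a sum of two positive roots.
  \item If $\alpha \in S^p$, then $\alpha^\vee|_\Mm = 0$.
  \item If $\alpha \in S \cap \Sigma$, then $\Dm(\alpha)$ consists of
    two colors $D^\pm$, said to be of type $a$, and $\rho(D^+) +
    \rho(D^-) = \alpha^\vee|_\Mm$. For $D$ of type $a$ and $\sigma \in
    \Sigma$ we have $\langle \rho(D), \sigma \rangle \le 1$, with
    equality exactly when $\sigma \in S$ and $D \in \Dm(\sigma)$.
  \item For any other $\alpha \in S$ the set $\Dm(\alpha)$ consists of
    one color $D$. We have $\rho(D) = \frac12\alpha^\vee|_\Mm$ if
    $2\alpha \in \Sigma$ and $\rho(D) = \alpha^\vee|_\Mm$ otherwise.
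    This color is not of type $a$ and is moved by at most two simple
    roots.
  \end{enumerate}
\end{prop}

The \emph{spherical system} of $X$ consists of $R$, $S$, $S^p$,
$\Sigma$, and the set of colors of type $a$ together with their values
on $\Sigma$. It determines $\Dm$ and all values $\langle \rho(D),
\sigma \rangle$ for $D \in \Dm$. By the uniqueness theorem of Losev,
it also determines $Y$ (see \cite{Los}).

The anticanonical divisor is $-K_X = \sum_{D \in \Delta} m_D D$, where
the $m_D$ are positive integers. They equal $1$ for $D \in \Gamma$ and
depend only on the spherical system for $D \in \Dm$ (see
\cite[Theorems~1.2 and 1.5]{GH15}). For $x \in \Mm_\Q$ we define
\begin{align*}
  \ell_D(x) \coloneqq m_D + \langle \rho(D), x \rangle\text{.}
\end{align*}
Then the dual of the $G/H$-reflexive polytope $Q$ of $X$ is
\begin{align*}
  Q^* = \{ x \in \Mm_\Q : \ell_D(x) \ge 0 \text{ for every } D \in
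  \Delta \}\text{.}
\end{align*}
A vertex $v$ of $Q^*$ is \emph{supported} if $Q^* \cap (v +
\cone(\Sigma)) = \{v\}$.

\begin{prop}[{\cite[Theorem~1.9, Propositions~2.8, 2.9, and
    8.3]{GH15}}]
  \label{prop:vertex}
  Every supported vertex $v$ of $Q^*$ lies in $\Mm$. The set $\Delta_v
  \coloneqq \{ D \in \Delta : \ell_D(v) = 0 \}$ has $r$ elements, and
  $(\rho(D))_{D \in \Delta_v}$ is a basis of $\Nm$.
\end{prop}

The map $x \mapsto (\langle \rho(D), x \rangle)_{D}$ embeds $\Mm$ into
$\Z^\Delta$ with cokernel $\Cl(X) = \Pic(X)$. This cokernel is free by
Proposition~\ref{prop:vertex}, hence
\begin{align}
  \label{eq:class}
  \Cl(X) = \Z^\Delta/\Lambda_X^\perp\text{.}
\end{align}

\begin{theorem}[{\cite[Theorem~1.10]{GH15}, \cite[Theorem~1.6]{GHP}}]
  \label{th:known}
  We have $\rho_X \le 2d$, and every $\vartheta \in Q^* \cap
  \cone(\Sigma)$ satisfies
  \begin{align*}
    \sum_{D \in \Delta} \ell_D(\vartheta) \le d + \rho_X \le 3d\text{.}
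  \end{align*}
\end{theorem}

For $\vartheta = 0$ this yields $|\Delta| \le \sum_D m_D \le 3d$. We
will write elements of $\cone(\Sigma)$ as $\vartheta = \sum_{\sigma
  \in \Sigma} \vartheta_\sigma \sigma$.

Finally, let $R_b$ be an irreducible component of $R$ with simple
roots $S_b$. We set $s_b \coloneqq |S_b \setminus S^p|$ and denote by
$d_b$ the number of positive roots of $R_b$ outside the span of $S^p$.
By the local structure theorem (see \cite[Theorem~4.7]{Tim}), we have
$d = r + \sum_b d_b$, and a simple factor of $G$ with $s_b = 0$ would
act trivially. Hence $s_b \ge 1$. As the sum of the simple roots along
a path in the Dynkin diagram is a root, we obtain
\begin{align}
  \label{eq:blocks}
  |S_b| \le d_b\text{,} \qquad s_b^2 \le 2d_b\text{,} \qquad |S| \le
  \sum_b d_b \le d\text{.}
\end{align}

\section{Estimates for spherical systems}
\label{sec:systems}

In this section, we bound the interaction between colors and spherical
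roots.

\begin{lemma}
  \label{le:entries}
  For every $\sigma \in \Sigma$ and every $D' \in \Dm$ we have
  \begin{align*}
    \sum_{\alpha \in S} |\langle \alpha^\vee, \sigma \rangle| \le
    48\text{,} \qquad |\langle \rho(D'), \sigma \rangle| \le 49\text{,}
    \qquad \sum_{D \in \Delta} \langle \rho(D), \sigma \rangle_+ \le
    50\text{.}
  \end{align*}
\end{lemma}
\begin{proof}
  A root is orthogonal to all but at most $8$ simple roots. For an
  exceptional component this holds because the rank is at most $8$. In
  a classical component, a root involves at most two standard
  coordinates, and each coordinate occurs in at most three simple
  roots. Since Cartan integers have absolute value at most $3$, the
  first inequality follows from Proposition~\ref{prop:axioms}(1). The
  other two then follow from Proposition~\ref{prop:axioms}(3) and (4).
\end{proof}

\begin{lemma}
  \label{le:systems}
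  At most $d^{O(d)}$ spherical systems occur in dimension $d$.
\end{lemma}
\begin{proof}
  By \eqref{eq:blocks}, there are $d^{O(d)}$ choices for the Dynkin
  diagram and for $S^p$, and $R$ has $O(d^2)$ elements. As $|\Sigma|
  \le d$, Proposition~\ref{prop:axioms}(1) leaves $d^{O(d)}$ choices
  for $\Sigma$. There are at most $2d$ colors of type $a$, hence
  $d^{O(d)}$ choices for the sets $\Dm(\alpha)$ with $\alpha \in S
  \cap \Sigma$.

  It remains to choose the two values of $\Dm(\alpha)$ on each $\sigma
  \in \Sigma$. Their sum is $\langle \alpha^\vee, \sigma \rangle$, and
  the previous choices decide whether one of them is $1$. If so, both
  are known. Otherwise, both are nonpositive, and there are at most
  $2^{|\langle \alpha^\vee, \sigma \rangle|}$ possibilities. By
  Lemma~\ref{le:entries}, this gives at most $2^{48d}$ possibilities
  in total.
\end{proof}

The next statement does not follow directly from
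Theorem~\ref{th:known} because a color of type $a$ can be moved by
arbitrarily many simple roots.

\begin{lemma}
  \label{le:coroots}
  Every $\vartheta \in Q^* \cap \cone(\Sigma)$ satisfies $\sum_{\alpha
    \in S} \langle \alpha^\vee, \vartheta \rangle_+ = O(d)$.
\end{lemma}
\begin{proof}
  For $D \in \Dm$ we set $x_D \coloneqq \langle \rho(D), \vartheta
  \rangle$, $S_D \coloneqq \{\alpha \in S : D \in \Dm(\alpha)\}$, and
  $n_D \coloneqq |S_D|$. Proposition~\ref{prop:axioms} and
  Theorem~\ref{th:known} give
  \begin{align*}
    \sum_{\alpha \in S} \langle \alpha^\vee, \vartheta \rangle_+ \le
    2\sum_{D \in \Dm} n_D (x_D)_+\text{,} \qquad \sum_{D \in \Dm}
    (x_D)_+ \le 3d\text{,} \qquad \sum_{D \in \Dm} n_D \le 2d\text{.}
  \end{align*}
  Therefore it suffices to show that $n_D \ge 51$ implies $x_D \le 2$.

  Assume $n_D \ge 51$. Then $D$ is of type $a$ and $S_D \subseteq
  \Sigma$. For $\alpha \in S_D$ we write $\Dm(\alpha) = \{D,
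  D_\alpha\}$. The colors $D_\alpha$ are pairwise distinct, since
  $D_\alpha = D_{\alpha'}$ implies $\langle (\alpha')^\vee, \alpha
  \rangle = \langle \alpha^\vee, \alpha \rangle = 2$.

  We claim that $\langle \rho(D), \sigma \rangle \ge 0$ for every
  $\sigma \in \Sigma$. By Lemma~\ref{le:entries}, at least three
  $\alpha \in S_D$ are orthogonal to $\sigma$. If $\langle \rho(D),
  \sigma \rangle < 0$, the three colors $D_\alpha$ are positive on
  $\sigma$. By Proposition~\ref{prop:axioms}(3), they all lie in
  $\Dm(\sigma)$, which is impossible.

  For $\alpha \in S_D$ we have $m_{D_\alpha} = 1$ and hence
  $x_{D_\alpha} \ge -1$. Using Proposition~\ref{prop:axioms}(1), we get
  $2\vartheta_\alpha \ge \langle \alpha^\vee, \vartheta \rangle \ge
  x_D - 1$. Together with the claim, this yields
  \begin{align*}
    x_D \ge \sum_{\alpha \in S_D} \vartheta_\alpha \ge \tfrac12 n_D
    (x_D - 1)\text{,}
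  \end{align*}
  and therefore $x_D \le n_D/(n_D - 2) \le 2$.
\end{proof}

\begin{definition}
  For $E \subseteq \Delta$ and $\sigma \in \Sigma$ we set $p_\sigma(E)
  \coloneqq \sum_{D \in E} \langle \rho(D), \sigma \rangle_+$ and
  \begin{align*}
    W(E) \coloneqq 3d + \max\Big\{ \sum_{\sigma \in \Sigma}
    \vartheta_\sigma\, p_\sigma(E) : \vartheta \in Q^* \cap
    \cone(\Sigma) \Big\}\text{.}
  \end{align*}
\end{definition}

\begin{prop}
  \label{prop:subset}
  For every integer $t \ge 1$ there exists $E \subseteq \Delta$ with
  $|\Delta \setminus E| \le 3d/t$ and $W(E) = O(t^2 d)$.
\end{prop}
\begin{proof}
  We call a component $R_b$ \emph{small} if $d_b \le t^2$ and
  \emph{large} otherwise. Let $E$ be obtained from $\Delta$ by
  removing every color which is moved by a simple root of a large
  component. By \eqref{eq:blocks}, we have
  \begin{align*}
    |\Delta \setminus E| \le 2\sum_{R_b \text{ large}} \sqrt{2d_b} \le
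    2\sqrt2 \sum_{R_b \text{ large}} \frac{d_b}{t} \le
    \frac{3d}{t}\text{.}
  \end{align*}

  Let $\eta$ be the sum of the positive coroots of all small
  components. It takes the value $2$ on their simple roots and
  vanishes on the other simple roots. If $D \in E$ is positive on
  $\sigma$, then, by Proposition~\ref{prop:axioms}, $D$ is a color
  moved by a simple root in the support of $\sigma$. This root lies in
  a small component, so that $\langle \eta, \sigma \rangle \ge 2$.
  Hence Lemma~\ref{le:entries} gives $p_\sigma(E) \le 25 \langle \eta,
  \sigma \rangle$ for every $\sigma \in \Sigma$.

  Let $\vartheta \in Q^* \cap \cone(\Sigma)$. The coroots in the span
  of $(S^p)^\vee$ vanish on $\vartheta$. A small component has at most
  $t^2$ other positive coroots, and their coefficients with respect to
  the simple coroots are at most $6$. By Lemma~\ref{le:coroots}, we
  obtain
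  \begin{align*}
    \sum_{\sigma \in \Sigma} \vartheta_\sigma\, p_\sigma(E) \le 25
    \langle \eta, \vartheta \rangle \le 150\, t^2 \sum_{\alpha \in S}
    \langle \alpha^\vee, \vartheta \rangle_+ = O(t^2 d)\text{.}
  \end{align*}
  This is the required bound.
\end{proof}

\section{Proof of Theorem~\ref{th:sparse}: sparse relations}
\label{sec:sparse}

We fix an integer $t \ge 1$ and a subset $E \subseteq \Delta$, and we
abbreviate $p_\sigma \coloneqq p_\sigma(E)$, $W \coloneqq W(E)$, and
$\mu \coloneqq tW/d$. Since only the supported vertices of $Q^*$ are
known to be well-behaved, we need a convex function which does not
decrease along $\Sigma$. The following weights serve this purpose.

\begin{lemma}
  \label{le:weights}
  There exist rational numbers $w_D \ge \mu$ for $D \in \Delta$ such
  that
  \begin{align*}
    \sum_{D \in \Delta} w_D m_D \le 4tW \qquad \text{and} \qquad
    -\sum_{D \in \Delta} w_D \langle \rho(D), \sigma \rangle \ge
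    t p_\sigma \quad \text{for every } \sigma \in \Sigma\text{.}
  \end{align*}
\end{lemma}
\begin{proof}
  We set $c_\sigma \coloneqq t p_\sigma + \mu \sum_D \langle \rho(D),
  \sigma \rangle$ and maximize $\sum_\sigma c_\sigma \vartheta_\sigma$
  subject to $\vartheta_\sigma \ge 0$ and $-\langle \rho(D), \vartheta
  \rangle \le m_D$ for every $D \in \Delta$. The feasible set is $Q^*
  \cap \cone(\Sigma)$. By Theorem~\ref{th:known}, the maximum is at
  most $tW + \mu(3d - \sum_D m_D)$. Linear programming duality yields
  numbers $y_D \ge 0$ with
  \begin{align*}
    -\sum_D y_D \langle \rho(D), \sigma \rangle \ge c_\sigma\text{,}
    \qquad \sum_D y_D m_D \le 4tW - \mu \sum_D m_D\text{.}
  \end{align*}
  We take $w_D \coloneqq \mu + y_D$.
\end{proof}

We define $\varphi(s) \coloneqq \sum_{i=1}^t (i - s)_+$. This function
is convex, its slopes lie in $[-t, 0]$, and its slope increases by $1$
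at each of the points $1, \ldots, t$. We consider the convex function
\begin{align*}
  \Phi \colon \Mm_\Q \to \Q\text{,} \qquad \Phi(x) \coloneqq \sum_{D
    \in E} \varphi(\ell_D(x)) - \sum_{D \in \Delta} w_D\,
  \ell_D(x)\text{.}
\end{align*}

\begin{lemma}
  \label{le:max}
  The maximum of $\Phi$ on $Q^*$ is attained at a supported vertex.
\end{lemma}
\begin{proof}
  Passing from $x$ to $x + s\sigma$ with $s \ge 0$ lowers the first
  sum in $\Phi$ by at most $s t p_\sigma$. By Lemma~\ref{le:weights},
  we therefore have $\Phi(x + \vartheta) \ge \Phi(x)$ for every
  $\vartheta \in \cone(\Sigma)$.

  Choose a linear form $\zeta$ which is positive on $\Sigma$. Among
  the vertices maximizing $\Phi$, let $v$ be one where $\zeta$ is
  largest. Assume that $v + \vartheta \in Q^*$ for some $0 \ne
  \vartheta \in \cone(\Sigma)$. Then $v + \vartheta$ maximizes $\Phi$.
  If we write it as a convex combination of vertices with positive
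  coefficients, all these vertices maximize $\Phi$ by convexity. At
  one of them $\zeta$ is larger than $\zeta(v)$, a contradiction.
\end{proof}

Let $v$ be a vertex as in Lemma~\ref{le:max}. We write $\Delta_v =
\{D_1, \ldots, D_r\}$, denote by $e_1, \ldots, e_r$ the basis of $\Mm$
dual to $\rho(D_1), \ldots, \rho(D_r)$, and set
\begin{align*}
  a_{D,j} \coloneqq \langle \rho(D), e_j \rangle \in \Z\text{,} \qquad
  E_v \coloneqq \{ D \in E : 1 \le \ell_D(v) \le t \}\text{.}
\end{align*}

\begin{prop}
  \label{prop:key}
  We have
  \begin{align*}
    \sum_{D \in \Delta} \ell_D(v) \le 5d \qquad \text{and} \qquad
    \sum_{D \in E_v} \sum_{j=1}^r |a_{D,j}| \le 10\, tW\text{.}
  \end{align*}
\end{prop}
\begin{proof}
  By Proposition~\ref{prop:vertex}, we have $v + \varepsilon e_j \in
  Q^*$ for small $\varepsilon > 0$. Hence the one-sided derivative of
  $\Phi$ at $v$ in the direction $e_j$ is nonpositive.

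  For $D \in E$ let $-g_D$ be the mean of the left and the right slope
  of $\varphi$ at $\ell_D(v)$, and for $D \notin E$ let $g_D \coloneqq
  0$. Then $0 \le g_D \le t$. As the numbers $\ell_D(v)$ are integers,
  the two slopes differ by $1$ for $D \in E_v$ and agree for $D \in E
  \setminus E_v$. Computing the derivative, we obtain
  \begin{align*}
    \frac12 \sum_{D \in E_v} |a_{D,j}| \le \sum_{D \in \Delta} (g_D +
    w_D)\, a_{D,j}\text{.}
  \end{align*}
  We have $-v = \sum_j m_{D_j} e_j$, and therefore $\sum_j m_{D_j}
  a_{D,j} = m_D - \ell_D(v)$. We multiply the $j$-th inequality by
  $m_{D_j} \ge 1$ and sum over $j$. This gives
  \begin{align*}
    \frac12 \sum_{D \in E_v} \sum_{j=1}^r |a_{D,j}|
    &\le \sum_{D \in \Delta} (g_D + w_D)(m_D - \ell_D(v)) \\
    &\le 3dt + 4tW - \mu \sum_{D \in \Delta} \ell_D(v)
    \le \mu \Big( 5d - \sum_{D \in \Delta} \ell_D(v) \Big)\text{,}
  \end{align*}
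  where the last step uses $W \ge 3d$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sparse}]
  We choose $E$ as in Proposition~\ref{prop:subset}. For each $D \in
  E_v$ the equation $\rho(D) = \sum_j a_{D,j}\, \rho(D_j)$ defines an
  element of $\Lambda_X$. These elements are linearly independent
  because $E_v \cap \Delta_v = \emptyset$, and their norms add up to
  at most $3d + 10\,tW = O(t^3 d)$. The set $\Delta \setminus
  \Delta_v$ has $\rho_X$ elements. At most $3d/t$ of them lie outside
  $E$, and at most $5d/t$ of them satisfy $\ell_D(v) > t$. Hence
  $|E_v| \ge \rho_X - 8d/t$.
\end{proof}

By using all values of $t$ at once, we also control a full set of
relations.

\begin{cor}
  \label{cor:basis}
  There exist linearly independent $\beta_1, \ldots, \beta_{\rho_X}
  \in \Lambda_X$ with $\|\beta_k\| = O((d/k)^4)$ for every $k$. In
  particular, we have $\prod_k \|\beta_k\| \le \exp(O(d))$.
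\end{cor}
\begin{proof}
  Let the $\beta_k$ realize the successive minima of $\Lambda_X$,
  numbered such that $\|\beta_1\| \ge \ldots \ge \|\beta_{\rho_X}\|$.
  Let $c \ge 1$ be the implied constant in Theorem~\ref{th:sparse}.
  For a given $k$ we set $t \coloneqq \lceil 10d/k \rceil$. As $k \le
  2d$, we have $t \le 12d/k$. At most $d/t$ of the vectors from
  Theorem~\ref{th:sparse} have norm greater than $ct^4$. So there are
  at least $\rho_X - 9d/t > \rho_X - k$ linearly independent vectors
  of norm at most $ct^4$, which means that $\|\beta_k\| \le
  c(12d/k)^4$. The product of these bounds is
  $c^{\rho_X} ((12d)^{\rho_X}/\rho_X!)^4 \le c^{2d} e^{48d}$.
\end{proof}

\section{Proof of Theorem~\ref{th:families}: numerical types}
\label{sec:types}

\begin{definition}
  The \emph{numerical type} of $X$ is the isomorphism class of the
  triple formed by the spherical system, the finite set $\Gamma$, and
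  the sublattice $\Lambda_X \subseteq \Z^{\Dm \sqcup \Gamma}$.
\end{definition}

Observe that the numbers $\langle \rho(D), \sigma \rangle$ for $D \in
\Gamma$ are not part of the numerical type.

\begin{prop}
  \label{prop:types}
  The locally factorial spherical Fano varieties of dimension $d$ have
  at most $\exp(O(d^{7/4} \log d))$ numerical types.
\end{prop}
\begin{proof}
  By Lemma~\ref{le:systems} and since $|\Gamma| \le 3d$, we may fix
  the spherical system and $\Gamma$. The lattice $\Lambda_X$ is
  saturated in $\Z^\Delta$, so it is determined by its linear span.
  Let $t \coloneqq \lceil d^{1/4} \rceil$. After adding zero rows, the
  vectors from Theorem~\ref{th:sparse} form a matrix of size $2d
  \times |\Delta|$ which is a sum of $O(t^3 d)$ signed matrix units.
  There are $d^{O(t^3 d)}$ such matrices. By
  Corollary~\ref{cor:basis}, the rows can be completed to a spanning
  set by at most $8d/t$ vectors with entries of size $O(d^4)$, for
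  which there are $d^{O(d^2/t)}$ choices. Both $t^3 d$ and $d^2/t$ are
  $O(d^{7/4})$.
\end{proof}

The Cox ring $\Rm(Y)$ of the wonderful variety $Y$ is graded by
$\Pic(Y) = \Z^\Dm$. For $\sigma \in \Sigma$ we denote by $s_\sigma \in
\Rm(Y)$ the canonical section of the corresponding boundary divisor.
Its degree is $\sum_{D \in \Dm} \langle \rho(D), \sigma \rangle D$.

\begin{theorem}[{\cite[Section~3 and Theorem~4.3.2]{Bri07}}]
  \label{th:cox}
  The algebra $\Rm(Y)$ is generated by the $s_\sigma$ and by the
  sections of the line bundles $\Om_Y(D)$ for $D \in \Dm$. It is flat
  over the polynomial ring $\C[s_\sigma : \sigma \in \Sigma]$. The Cox
  ring of $X$ is
  \begin{align*}
    \Rm(X) \cong \Rm(Y)[z_D : D \in \Gamma] \Big/ \Big( s_\sigma -
    \prod_{D \in \Gamma} z_D^{-\langle \rho(D), \sigma \rangle} :
    \sigma \in \Sigma \Big)\text{,}
  \end{align*}
  with the grading induced by $\Z^\Dm \oplus \Z^\Gamma \to \Cl(X)$.
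\end{theorem}

Brion works with the equivariant Cox ring. The version above is
obtained by setting the units given by the characters of $G$ equal to
$1$.

\begin{prop}
  \label{prop:family}
  The variety $X$ is determined by its numerical type together with
  the numbers $\langle \rho(D), \sigma \rangle$ for $D \in \Gamma$ and
  $\sigma \in \Sigma$. All varieties of a given numerical type are
  fibers of one flat projective family over an affine space.
\end{prop}
\begin{proof}
  The numerical type determines $\Rm(Y)$. By \eqref{eq:class}, it also
  determines the map $\Z^\Delta \to \Cl(X)$ and the class $\kappa$ of
  $\sum_D m_D D$. As $\kappa$ is ample, we have $X \cong \Proj
  \bigoplus_{n \ge 0} \Rm(X)_{n\kappa}$, and the first assertion
  follows from Theorem~\ref{th:cox}.

  Let $A$ be the vector space of tuples $(f_\sigma)_{\sigma \in
    \Sigma}$ where $f_\sigma \in \C[z_D : D \in \Gamma]$ is
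  homogeneous of the same $\Cl(X)$-degree as $s_\sigma$. It is
  finite-dimensional since $X$ is complete. Using the universal tuple,
  we define
  \begin{align*}
    \widetilde{\Rm} \coloneqq \Rm(Y) \otimes_{\C[s_\sigma : \sigma \in
      \Sigma]} \C[A][z_D : D \in \Gamma]\text{,} \qquad s_\sigma
    \mapsto f_\sigma\text{.}
  \end{align*}
  This $\Cl(X)$-graded algebra is flat over $\C[A]$. It is generated
  by finitely many elements whose degrees are classes of prime
  divisors on $X$, so its part of degree zero is $\C[A]$. Its direct
  summand $\bigoplus_{n \ge 0} \widetilde{\Rm}_{n\kappa}$ is therefore
  a flat and finitely generated $\C[A]$-algebra, whose $\Proj$ is a
  flat projective family over $A$. This family depends only on the
  numerical type, and $X$ is its fiber over the tuple of monomials in
  Theorem~\ref{th:cox}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:families}]
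  We fix the numerical type of a smooth spherical Fano variety. The
  points of $A$ whose fiber is smooth and Fano form an open subset
  $A^\circ$, which is irreducible. Hence the smooth varieties of this
  type lie in one deformation family.

  If such a variety $X$ is locally rigid, the constructible set of
  points of $A^\circ$ with fiber isomorphic to $X$ contains an
  analytic open set, hence a dense Zariski open set. So there is at
  most one locally rigid variety of each type. If $X$ is
  horospherical, we have $\Sigma = \emptyset$, and $X$ is determined
  by its type. The theorem now follows from
  Proposition~\ref{prop:types}.
\end{proof}

\section{Proof of Theorem~\ref{th:count}: the upper bound}
\label{sec:upper}

\begin{prop}
  \label{prop:exponents}
  We have $0 \le -\langle \rho(D), \sigma \rangle \le \exp(O(d))$ for
  every $D \in \Gamma$ and every $\sigma \in \Sigma$.
\end{prop}
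\begin{proof}
  Let $\beta_1, \ldots, \beta_{\rho_X}$ be as in
  Corollary~\ref{cor:basis}. The vector $(-\langle \rho(D), \sigma
  \rangle)_{D \in \Gamma}$ lies in the polyhedron of all $a \in
  \Q_{\ge 0}^\Gamma$ satisfying
  \begin{align*}
    \sum_{D \in \Gamma} \beta_{k,D}\, a_D = \sum_{D \in \Dm}
    \beta_{k,D} \langle \rho(D), \sigma \rangle \qquad \text{for } k =
    1, \ldots, \rho_X\text{.}
  \end{align*}
  By \eqref{eq:class}, a nonzero integral vector in its recession cone
  would give a nonzero effective principal divisor on $X$. Hence the
  polyhedron is bounded, and it suffices to estimate its vertices.

  By Cramer's rule, each nonzero coordinate of a vertex is a quotient
  of two integral determinants. The rows of the numerator come from
  distinct equations. By Lemma~\ref{le:entries}, the row coming from
  the $k$-th equation has norm at most $49\|\beta_k\|$. Therefore the
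  coordinate is at most $\prod_k 49\|\beta_k\| \le \exp(O(d))$.
\end{proof}

There are at most $3d^2$ pairs $(D, \sigma) \in \Gamma \times \Sigma$.
By Propositions~\ref{prop:family} and \ref{prop:exponents}, each
numerical type is shared by at most $\exp(O(d^3))$ varieties. Together
with Proposition~\ref{prop:types}, we obtain $\log N_{\mathrm{lf}}(d)
= O(d^3)$.

\section{Proof of Theorem~\ref{th:count}: the lower bound}
\label{sec:lower}

We fix integers $k \ge 1$ and $n \ge m \ge 1$. In this section, we
write line bundles additively and omit pullbacks from the notation.

We begin with a smooth toric variety $Z$. Let $Z_0 \coloneqq \Pb^3$
and $L_0 \coloneqq \Om(1)$, and define
\begin{align*}
  Z_i \coloneqq \Pb\big(\Om(3L_{i-1}) \oplus \Om^{\oplus 3}\big) \to
  Z_{i-1} \quad (1 \le i \le k)\text{,} \qquad Z \coloneqq
  \Pb\big(\Om(3L_k) \oplus \Om^{\oplus n}\big) \to Z_k\text{,}
\end{align*}
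where $L_i$ is the tautological bundle of $Z_i$. Let $L$ be the
tautological bundle of $Z$. All these line bundles are globally
generated, and we have
\begin{align*}
  \dim Z = 3k + 3 + n\text{,} \qquad -K_Z = L_0 + \ldots + L_k + (n +
  1)L\text{.}
\end{align*}
We denote by $T$ the torus of $Z$.

\begin{lemma}
  \label{le:sections}
  The linear system $|L|$ contains at least $2^{k(k-1)/2}$ divisors
  which are $T$-invariant.
\end{lemma}
\begin{proof}
  Their number is $h^0(Z, L) \ge h_k(1)$ where $h_i(a) \coloneqq
  h^0(Z_i, 3aL_i)$. The direct image of $3aL_i$ on $Z_{i-1}$ has a
  summand $3bL_{i-1}$ for every $0 \le b \le 3a$. As $h_{i-1}$ is
  nondecreasing, we get
  \begin{align*}
    h_i(a) \ge \sum_{b=2a}^{3a} h_{i-1}(b) \ge a\, h_{i-1}(2a)\text{.}
  \end{align*}
  By induction, we obtain $h_k(1) \ge 1 \cdot 2 \cdot 4 \cdots
  2^{k-1}$.
\end{proof}

Let $V$ be a four-dimensional vector space with a symplectic form
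$\omega$. On the space $\Pb^3$ of lines $\C u \subseteq V$ we consider
the subbundle $\Fm \subseteq \bigwedge^2 V \otimes \Om$ with fibers $u
\wedge V$. It fits into an exact sequence
\begin{align*}
  0 \to \Om(-2) \to V \otimes \Om(-1) \to \Fm \to 0\text{.}
\end{align*}
In particular, we have $\det \Fm = \Om(-2)$, and all cohomology groups
of $\Fm$ vanish. The map $\omega \colon \Fm \to \Om$ is surjective,
and $F \coloneqq \Pb(\Fm^\vee)$ is the variety of flags consisting of
a line and a plane in $V$.

\begin{definition}
  For $f = (f_1, \ldots, f_m) \in H^0(Z, L)^m$ we define vector
  bundles $\Em_j$ of rank $3$ on $Z \times \Pb^3$ by the exact
  sequences
  \begin{align}
    \label{eq:bundle}
    0 \to \Em_j \to \Fm \oplus \Om(-L) \to \Om \to 0\text{,}
  \end{align}
  where the map to $\Om$ is $(p, w) \mapsto \omega(p) - f_j w$. We set
  \begin{align*}
    X_f \coloneqq \Pb(\Em_1^\vee) \times_Z \ldots \times_Z
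    \Pb(\Em_m^\vee)\text{.}
  \end{align*}
\end{definition}

The varieties $X_f$ have dimension $3k + 3 + n + 5m$ and form a smooth
projective family over $H^0(Z, L)^m$. We denote by $H_j$ the
hyperplane class of the $j$-th copy of $\Pb^3$ and by $\xi_j$ the
tautological class of $\Pb(\Em_j^\vee)$.

\begin{prop}
  \label{prop:fano}
  The classes $L_0, \ldots, L_k, L, H_1, \ldots, H_m, \xi_1, \ldots,
  \xi_m$ form a basis of $\Pic(X_f)$ and generate the nef cone. The
  variety $X_f$ is Fano.
\end{prop}
\begin{proof}
  The classes form a basis because $X_f$ is an iterated projective
  bundle. They are globally generated, since $\Em_j^\vee$ is a
  quotient of $(\bigwedge^2 V^* \otimes \Om) \oplus \Om(L)$. It
  remains to find for each of them a curve on which all the others are
  trivial.

  For $\xi_j$ we take a line in a fiber of $\Pb(\Em_j^\vee) \to Z
  \times \Pb^3$. Now fix a Lagrangian plane $U \subseteq V$ and $0 \ne
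  p \in \bigwedge^2 U$. The vector $(p, 0)$ spans a trivial line
  subbundle of $\Em_j$ over $Z \times \Pb^1$, where $\Pb^1 \subseteq
  \Pb^3$ is the set of lines in $U$. This gives an embedding $Z \times
  (\Pb^1)^m \hookrightarrow X_f$ along which every $\xi_j$ is trivial.
  The $j$-th factor $\Pb^1$ provides the curve for $H_j$. For $L_i$
  (resp.~$L$) we take a line in a fiber of the corresponding step of
  the tower and lift it to $Z$ through the sections given by trivial
  quotients.

  By \eqref{eq:bundle}, we have $\det \Em_j = -2H_j - L$. Hence
  \begin{align*}
    -K_{X_f} &= -K_Z + \sum_{j=1}^m (4H_j + \det \Em_j + 3\xi_j) \\
    &= L_0 + \ldots + L_k + (n + 1 - m)L + \sum_{j=1}^m (2H_j +
    3\xi_j)\text{.}
  \end{align*}
  As $n \ge m$, all coefficients are positive, and this class is
  ample.
\end{proof}

We call $f$ \emph{monomial} if every $f_j$ is nonzero and
$T$-semi-invariant. In this case, $X_f$ depends only on the tuple of
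$T$-invariant divisors $\Div f \coloneqq (\Div f_1, \ldots, \Div
f_m)$.

\begin{prop}
  \label{prop:spherical}
  If $f$ is monomial, then $X_f$ is spherical for $T \times
  \Sp(V)^m$, and its open orbit does not depend on $f$.
\end{prop}
\begin{proof}
  In the $j$-th sequence \eqref{eq:bundle} we linearize $L$ such that
  $f_j$ is $T$-invariant. Then the sequence is $T \times
  \Sp(V)$-equivariant, and we obtain an action on $X_f$. Over the open
  torus in $Z$ the section $f_j$ has no zeros, so the projection
  $\Em_j \to \Fm$ is an isomorphism there. Hence $X_f$ contains $T
  \times F^m$, with the product action, as an invariant open subset.

  It remains to see that $F$ is spherical for $\Sp(V)$. The open orbit
  of a Borel subgroup in $\Pb^3$ contains a point $\C u$ fixed by its
  maximal torus. The three weights of this torus on $V/\C u$ are
  affinely independent, so it has a dense orbit in the fiber of $F \to
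  \Pb^3$ over $\C u$.
\end{proof}

\begin{prop}
  \label{prop:distinct}
  Let $d \coloneqq \dim X_f$. A given variety is isomorphic to $X_f$
  for at most $d!\,(2d)!$ tuples $\Div f$ with $f$ monomial.
\end{prop}
\begin{proof}
  An isomorphism of the given variety with $X_f$ induces an ordering
  of the primitive generators of its nef cone. There are $k + 2 + 2m
  \le d$ of these, hence at most $d!$ orderings. It therefore suffices
  to fix a monomial $f$ and to bound the number of $\Div f'$ with $f'$
  monomial for which some isomorphism $X_f \to X_{f'}$ respects the
  ordered bases of Proposition~\ref{prop:fano}.

  The morphism $X_f \to Z$ is the contraction defined by $L_0 + \ldots
  + L_k + L$. Adding $H_j$, we get the contraction to the $j$-th copy
  of $Z \times \Pb^3$, under which the direct image of $\xi_j$ is
  $\Em_j^\vee$. So the isomorphism induces an automorphism $g$ of $Z$
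  and, for each $j$, an automorphism of $Z \times \Pb^3$ over $g$
  under which $\Em'_j$ pulls back to $\Em_j$. Let $\pi \colon Z \times
  \Pb^3 \to Z$ be the projection. Since $\Fm$ has no cohomology,
  \eqref{eq:bundle} yields
  \begin{align*}
    R^1\pi_* \Em_j \cong \operatorname{coker}\big(f_j \colon \Om_Z(-L)
    \to \Om_Z\big) = \Om_{\Div f_j}\text{.}
  \end{align*}
  It follows that $g^* \Div f' = \Div f$.

  The group $\Aut(Z)$ is linear algebraic with maximal torus $T$. Both
  $T$ and $g^{-1}Tg$ stabilize $\Div f$, so they are conjugate inside
  its stabilizer. After multiplying $g$ by an element of this
  stabilizer, we may assume that $g$ normalizes $T$. Then $\Div f'$
  arises from $\Div f$ by a permutation of the $T$-invariant prime
  divisors of $Z$, and their number is $\dim Z + k + 2 \le 2d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:count}]
  The upper bound has been shown in Section~\ref{sec:upper}. For the
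  lower bound we may assume $d \ge 18$. We set
  \begin{align*}
    m \coloneqq \lfloor d/18 \rfloor\text{,} \qquad k \coloneqq
    \lfloor 2d/9 \rfloor - 1\text{,} \qquad n \coloneqq d - 3k - 3 -
    5m\text{.}
  \end{align*}
  Then $n \ge d/18 \ge m$ and $\dim X_f = d$. By
  Propositions~\ref{prop:fano} and \ref{prop:spherical}, the varieties
  $X_f$ with $f$ monomial are smooth Fano embeddings of one spherical
  homogeneous space, and they lie in one deformation family. By
  Lemma~\ref{le:sections} and Proposition~\ref{prop:distinct}, they
  form at least
  \begin{align*}
    \frac{2^{mk(k-1)/2}}{d!\,(2d)!} \ge 2^{d^3/729 - O(d^2)}
  \end{align*}
  isomorphism classes.
\end{proof}

\begin{example}
  The construction can also be carried out with $Z \coloneqq \Pb^2$,
  $L \coloneqq \Om(2)$, and $m \coloneqq 1$. As $-K_Z - L$ is ample,
  the monomials $x_0^2$ and $x_0x_1$ yield two smooth Fano sevenfolds,
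  which are spherical for $(\C^*)^2 \times \Sp_4$. They have the same
  open orbit and deform into each other through the conics. They are
  not isomorphic, because $R^1\pi_*\Em_1$ is the structure sheaf of a
  double line in the first case and of two distinct lines in the
  second case.
\end{example}

\end{document}
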